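# A No-Go Theorem for Twist Deformed Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

In the approach of Wess and his collaborators, noncommutative gravity is obtained by deforming the Hopf algebra of diffeomorphisms with a Drinfel'd twist. It has remained open whether field equations built on this principle can be a consistent deformation of general relativity, in the sense that every classical solution deforms. We prove that they cannot.

In dimension $N\ge4$, for every twist with nonzero Poisson bivector and every twist covariant form of the vacuum Einstein equations that is regular at flat space, solvability up to second order in the deformation parameter imposes a new differential equation on the classical metric. Consequently a generic Einstein metric is not the classical limit of any solution, and there is no deformed contracted Bianchi identity. The obstruction cannot be removed by operator ordering, by higher derivative terms, by passing to vielbeins, or by adding ordinary matter fields. We also show that second order is optimal and that regularity at flat space cannot be dropped.

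## Introduction

A widely used route to gravity on noncommutative spacetimes starts from its symmetries. In [1, 2] the Hopf algebra of diffeomorphisms is deformed by a Drinfel'd twist, and all geometric operations are required to be covariant under the deformed Hopf algebra. This leads to $\star$-products, to a deformed curvature, and to deformed Einstein equations depending on a formal parameter $\lambda$.

Exact solutions were found in [4, 5, 6] and, for general twists, in Schenkel's thesis [3]. They are symmetric metrics on which the corrections in $\lambda$ drop out. The thesis lists what is needed to complete the theory: a Levi-Civita connection, reality conditions, and an analysis of fluctuations and their degrees of freedom. Aschieri has since constructed the Levi-Civita connection of an arbitrary metric [7] and established the first and second Bianchi identities [8].

The dynamical question has remained open. At each order in $\lambda$ one has to solve the linearized Einstein equations with a source, and this is possible only if the source is conserved. A *contracted* Bianchi identity would guarantee this, but none is known.

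There have been warning signs. Twisted diffeomorphisms do not map solutions to solutions [9, 11], and the Noether identities of braided gravity are inhomogeneous [9]. The deformed Ricci equation was found to be overdetermined on perturbed Schwarzschild backgrounds, and a symmetrized version was proposed instead [10]. More generally, fixed background tensors lead to consistency conditions [12, 13]. These observations leave open whether a better choice of field equation satisfies the conditions identically.

We prove that no such choice exists. For any twist with nonzero Poisson bivector, a twist covariant deformation of general relativity has a *hidden constraint*. This is a differential equation which does not follow from the classical field equations, but which the classical limit of every solution modulo $\lambda^3$ must satisfy (Theorem 2.5). In vacuum, the deformable Einstein metrics therefore form a nowhere dense set of jets (Theorem 5.1).

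The mechanism is as follows. The Moyal-Weyl twist multiplies the three-graviton vertex by a factor that is not Lorentz invariant; this factor was computed for one action in [11]. The Bianchi identity, on the other hand, enforces conservation of angular momentum. The idea that consistent spin two interactions require Lorentz invariance is known from the study of soft gravitons and amplitudes [14, 15, 16]. We turn it into a proof that assumes neither an action nor gauge invariance. The order by order use of Noether identities follows Wald [17], and one step is in the spirit of Coleman and Mandula [18].

Our theorem concerns a metric together with its position relative to the twist. It does not decide whether an obstructed metric can be moved to an unobstructed position by a diffeomorphism; see Section 6.

**Outline.** In Section 1 we define twist covariant field equations and collect facts about Einstein's equations. Section 2 contains the main theorem. We treat the Moyal-Weyl twist in Section 3 and reduce general twists to it in Section 4. Section 5 gives the consequences for vacuum gravity and discusses sharpness. We conclude with open problems.

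## 1. Preliminaries and notation

### 1.1 Twists and covariant systems

Let $\mathcal M$ be a smooth manifold of dimension $N\ge4$. Let $\Xi$ be its complex vector fields and $H=U\Xi$, acting by Lie derivatives $\triangleright$. Let $\mathcal F=1\otimes1+O(\lambda)\in(H\otimes H)[[\lambda]]$ be a twist. We write $J=\mathcal F^{-1}=\bar f^\alpha\otimes\bar f_\alpha$, so that
$$(\Delta\otimes\mathrm{id})(J)\,J_{12}=(\mathrm{id}\otimes\Delta)(J)\,J_{23}.$$
The star product $h\star k=(\bar f^\alpha\triangleright h)(\bar f_\alpha\triangleright k)$ defines the Poisson bivector $\pi$ by $h\star k-k\star h=i\lambda\,\pi(dh,dk)+O(\lambda^2)$.

The iterated twists are $J_{(0)}=J_{(1)}=1$ and $J_{(n+1)}=(\Delta^{(n)}\otimes\mathrm{id})(J)\,(J_{(n)}\otimes1)$, where $\Delta^{(n)}:H\to H^{\otimes n}$ is the iterated coproduct. The Moyal-Weyl twist is
$$J=\exp(\tau\,\theta^{\mu\nu}\partial_\mu\otimes\partial_\nu),\qquad \tau=i\lambda/2 .$$

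A *field* $\phi$ is a finite collection of complex tensor fields or densities, which may carry Lorentz frame indices, and possibly a torsion-free connection $\nabla$. We regard $\nabla$ as the element $(1,\nabla)$ of the vector space of pairs $(c,\nabla')$, where $c\in\mathbb C$ and $\nabla'$ obeys the Leibniz rule with $d$ replaced by $c\,d$. Thus the fields form an affine subspace of an $H$-module $\mathcal V$. Equations take values in an $H$-module $\mathcal W$ of tensor fields, or of differential operators between tensor fields.

**Definition 1.1.** A *covariant system* is an equation
$$P_\lambda(\phi)=\sum_{n=0}^{n_0}M_n\big(J_{(n)}\triangleright\phi^{\otimes n}\big)=0, \tag{1.1}$$
where the $M_n:\mathcal V^{\otimes n}\to\mathcal W[[\lambda]]$ are multidifferential operators commuting with vector fields and with constant frame rotations. We call $P_0$ its *classical limit*.

The $M_n$ need not be symmetric, may have any order, and may depend on $\lambda$. The multilinear maps equivariant under the twisted Hopf algebra are exactly the maps $M\circ J_{(n)}\triangleright$ with $M$ equivariant under $H$. Hence (1.1) is the general polynomial equation obeying deformed general covariance. Operations such as $\star$-inversion are included by means of auxiliary fields.

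**Example 1.2.** Take a symmetric metric $g$, a contravariant two-tensor $\gamma$, a torsion-free connection $\nabla$ and a curvature tensor $R$, subject to
$$(\bar f^\alpha\triangleright g)\cdot(\bar f_\alpha\triangleright\gamma)=\mathrm{id},\qquad(\bar f^\alpha\triangleright\nabla)(\bar f_\alpha\triangleright g)=0,$$
$$R=(\bar f^\alpha\triangleright\nabla)\circ(\bar f_\alpha\triangleright\nabla),\qquad \mathrm{Ric}(R)=0 .$$
In the third equation the left factor acts as an exterior covariant derivative. These are the deformed inverse metric, Levi-Civita connection, curvature and vacuum equation of [3, Chapters 14–16]; see also [2, 7]. The last equation may be replaced by its symmetric part, as in [10], or by the vanishing of a deformed Einstein tensor in any ordering.

**Example 1.3.** The field equations of four-dimensional braided Einstein-Cartan-Palatini gravity [9] are of the form (1.1) by construction. The fields are a vielbein and a Lorentz connection.

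We shall use a standard normal form for twists.

**Lemma 1.4.** *After a substitution $\phi\mapsto u\triangleright\phi$ with $u=1+O(\lambda)$ in $H[[\lambda]]$, we may assume that*
$$J=1+\lambda r+\lambda^2\big(\tfrac12r^2+s\big)+O(\lambda^3).$$
*Here $r\in\Lambda^2\Xi$ has bivector $\frac i2\pi$, and $s$ has total degree at most three in the vector fields.*

*Proof.* Replacing $J$ by $\Delta(u)^{-1}J(u\otimes u)$ replaces $P_\lambda(\phi)$ by $u^{-1}\triangleright P_\lambda(u\triangleright\phi)$, because the $M_n$ are equivariant.

Symmetrization identifies the coalgebra $H$ with the symmetric coalgebra of $\Xi$. Its cobar complex is therefore graded by degree, and its second cohomology is $\Lambda^2\Xi$ [19, Chapter XVIII]. The first order term of $J$ is a cocycle, so a suitable $u$ turns it into $r$.

Let $j_2$ be the resulting second order term. By the twist equation, the differential of $j_2-\frac12r^2$ is a combination of commutators $[r_{ab},r_{cd}]$, which have degree at most three. The components of $j_2-\frac12r^2$ of higher degree are thus cocycles, hence coboundaries. A second substitution removes them. ∎

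### 1.2 Jets, identities and hidden constraints

Fix a chart centred at a point $x_0$. Let $\delta$ be the determinant of the metric or of the vielbein. Let $\mathcal P$ be the ring of complex polynomials in the derivatives at $x_0$ of the components of $\phi$, with $\delta(x_0)$ inverted.

Let $P_\alpha$ run through all derivatives at $x_0$ of all components of $P_\lambda(\phi)$, and expand
$$P_\alpha=P^{(0)}_\alpha+\lambda P^{(1)}_\alpha+\lambda^2P^{(2)}_\alpha+\dots,\qquad P_\alpha^{(a)}\in\mathcal P .$$
The ideal $\mathcal I$ generated by the $P_\alpha^{(0)}$ consists of the consequences of the classical equations. An *identity* is a finite family $c_\alpha\in\mathcal P$ with $\sum c_\alpha P^{(0)}_\alpha=0$.

A *hidden constraint* is an element $C\in\mathcal P\setminus\mathcal I$ with the following property: $C(\phi_0)=0$ whenever $\phi=\phi_0+\lambda\phi_1+\lambda^2\phi_2$ solves $P_\lambda(\phi)=O(\lambda^3)$ and $\delta(\phi_0)\neq0$ at $x_0$. Here the $\phi_a$ may be smooth germs or formal power series at $x_0$, and they may be complex.

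### 1.3 Einstein's equations

Let $\eta$ be a constant metric with $|\det\eta|=1$. We use it to move indices and to form products $p\cdot q$. A *wave* with momentum $p\in\mathbb C^N$ is a field $c\,e^{p_\mu x^\mu}$ with $c$ constant. We identify constant coefficient operators with their polynomial symbols, and put $(p\odot v)_{\mu\nu}=p_\mu v_\nu+p_\nu v_\mu$.

For null $p\ne0$, the *null rotations* fixing $p$ are the exponentials of the maps $v\mapsto p\,(f\cdot v)-f\,(p\cdot v)$ with $f\cdot p=0$. The only vectors fixed by all of them are the multiples of $p$.

Let $G$ be the Einstein tensor and $\mathcal G^{\mu\nu}=|\det g|^{1/2}G^{\mu\nu}$. The contracted Bianchi identity reads
$$\partial_\mu\mathcal G^{\mu\nu}+\Gamma^\nu_{\alpha\beta}\,\mathcal G^{\alpha\beta}=0. \tag{1.2}$$
We write $\mathcal G_n(h_1,\dots,h_n)$ for the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\mathcal G(\eta+\sum\epsilon_ih_i)$, and use the same convention for other series.

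**Lemma 1.5.**

*(a) If a row $d(p)$ of polynomials satisfies $d\,\mathcal G_1=0$, then $d(p)T=y_\nu(p)\,p_\mu T^{\mu\nu}$ with $y$ polynomial.*

*(b) Let $p\neq0$ be null, let $Tp=0$, and let $n$ be a null rotation fixing $p$. Then $nT-T\in\operatorname{im}\mathcal G_1(p)$.*

*Proof.* Let $\bar h$ be the trace reversal of $h$ and $v=\bar hp$. Then
$$2\,\mathcal G_1(p)h=-p^2\bar h+p\odot v-(p\cdot v)\,\eta .$$
For $p^2\ne0$ the image consists of all transverse tensors. So in (a), $d(p)$ lies in the image of $y\mapsto p\odot y$ for generic $p$. This map is injective for every $p\neq0$. Hence $y$ is regular on $\mathbb C^N\setminus\{0\}$, and therefore polynomial.

In (b), the generator of $n$ maps a transverse $T$ to $p\odot Tf$. Thus $nT-T=p\odot v$ with $v\cdot p=0$. This tensor is in the image, since $\bar hp$ can be chosen freely. ∎

The next lemma expresses the known formal integrability of Einstein's equations [21]. We use Goldschmidt's theorem [20]: every finite jet of a formal solution of an analytic, formally integrable system is the jet of an analytic solution.

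**Lemma 1.6.** *Let $e$ denote the metric or the vielbein. The equations $\partial_\alpha(G+\Lambda g)(x_0)=0$, $|\alpha|\le m$, generate a prime ideal and define a smooth irreducible variety of nondegenerate $(m+2)$-jets of $e$. Each of these varieties is an affine bundle over the previous one. The same holds if $\Lambda$ is replaced by $t^2\Lambda$, with $t$ a further variable. Every real point is the jet of an analytic solution.*

*Proof.* The equations with $|\alpha|=m$ are affine in the derivatives of order $m+2$. Their linear part is the symbol of the linearized Einstein operator of the constant metric $g(x_0)$. By Lemma 1.5(a), dualized degree by degree, its image is the kernel of the symbol of the divergence. Its rank is constant, since all nondegenerate complex metrics are equivalent.

Differentiating the Bianchi identity shows that the inhomogeneous term lies in this kernel, modulo the equations with $|\alpha|<m$. So the equations cut out, as a scheme, a tower of affine bundles over the smooth irreducible variety of $1$-jets. The last claim follows from Goldschmidt's theorem. ∎

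## 2. Gravity theories and the main theorem

We now say which classical limits we allow. Suppose that $P_0$ has a constant solution $\bar\phi$ with $\delta(\bar\phi)\ne0$. Suppose also that $\bar\phi$ is invariant under the Lorentz algebra of $\eta$, acting by Lie derivatives combined with frame rotations. Let $L$ be the linearization of $P_0$ at $\bar\phi$.

A *linear identity* is a row $d(p)$ of polynomials with $dL=0$. A wave $T$ with momentum $p$ is *conserved* if $d(p)T=0$ for all linear identities. Evaluating the coefficients of an identity at $\bar\phi$ gives a linear identity.

**Definition 2.1.** We call $P_0$ a *gravity theory* if the following conditions hold.

**(G1)** *It contains general relativity.* There are formal series $\Phi(h)=\bar\phi+\Phi_1h+\dots$ and $\Psi(h)=\Psi_0+\Psi_1(h)+\dots$ with
$$P_0(\Phi(h))=\Psi(h)\,\mathcal G(\eta+h).$$
Here $\Psi(h)$ is a linear differential operator, and all Taylor coefficients are Poincaré invariant multidifferential operators. Moreover, there is a Poincaré invariant linear differential operator $\sigma$, with values in symmetric tensors, such that $\sigma\Psi_0=\mathrm{id}$ and $\partial_\mu(\sigma L)^{\mu\nu}=0$.

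**(G2)** *It has no accidental identities at flat space.* Every linear identity is the value at $\bar\phi$ of an identity.

**(G3)** *Its massless states are helicity states.* For null $p\neq0$, the null rotations fixing $p$ act trivially on the space of conserved waves modulo $\operatorname{im}L(p)$.

These conditions only involve the commutative theory. They hold automatically for regular formulations of vacuum gravity.

**Definition 2.2.** A covariant system is a *vacuum system* if its fields are $(e,u)$, with $e$ the metric or the vielbein, and
$$P_0=\mathcal K Z,\qquad Z=\big(u-U(e),\;G+\Lambda g\big).$$
Here $U$ is a differential operator, and $\mathcal K$ is a field dependent linear differential operator with a left inverse $\mathcal K^-$. We require $U,\mathcal K,\mathcal K^-$ to be natural and to have coefficients in $\mathcal P$.

Examples 1.2 and 1.3 are vacuum systems. In both, $\mathcal K$ is triangular with injective algebraic diagonal blocks. Redundant equations, such as the antisymmetric part of $\mathrm{Ric}(R)=0$, are allowed.

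**Proposition 2.3.** *The classical limit of a vacuum system with $\Lambda=0$ is a gravity theory.*

*Proof.* Let $e(h)=\eta+h$, or its symmetric square root in the vielbein case. Put $\Phi(h)=(e(h),U(e(h)))$. A bar denotes evaluation at $\bar\phi=\Phi(0)$, and a subscript $G$ denotes the last component of $Z$. Then (G1) holds with $\sigma=(\bar{\mathcal K}^-)_G$.

Let $dL=0$. Then $d\bar{\mathcal K}$ vanishes on the first component of $Z$. By Lemma 1.5(a), it equals $y\circ\mathrm{div}$ on the last component, for some constant coefficient operator $y$. The operator
$$d\,(1-\mathcal K\mathcal K^-)+y\circ\mathrm{div}_g\circ(\mathcal K^-)_G \tag{2.1}$$
annihilates $P_0$ and has the value $d$ at $\bar\phi$. This proves (G2).

Both $1-\bar{\mathcal K}\bar{\mathcal K}^-$ and $\mathrm{div}\circ\sigma$ consist of linear identities. So a conserved wave has the form $\bar{\mathcal K}(T',T'')$ with $T''$ transverse. Such a wave lies in $\operatorname{im}L(p)$ if $T''\in\operatorname{im}\mathcal G_1(p)$. Now (G3) follows from Lemma 1.5(b). ∎

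**Example 2.4.** Consider general relativity minimally coupled to scalars, Yang-Mills fields and form fields, with a flat vacuum in which the matter fields vanish. This is a gravity theory. The additional linear identities are generated by the divergences of the massless gauge field equations, and these extend to the nonlinear theory. The additional quotient spaces in (G3) are exterior powers of $p^\perp/\mathbb Cp$, on which null rotations act trivially.

**Theorem 2.5.** *Let $N\ge4$ and let $\mathcal F$ be any twist with $\pi(x_0)\neq0$. Then every covariant system whose classical limit is a gravity theory has a hidden constraint at $x_0$.*

## 3. The Moyal-Weyl twist

In this section $J$ is the Moyal-Weyl twist with $\theta\ne0$, and the $M_n$ do not depend on $\lambda$. We write $\theta(q,p)=\theta^{\mu\nu}q_\mu p_\nu$ and $E(\varphi)=P_\lambda(\bar\phi+\varphi)$.

Constant vector fields annihilate $\bar\phi$. Hence $E$ is again a sum of twisted multilinear operators, which are now Poincaré invariant. Its linear term is $L$. On waves $\varphi,\varphi'$ with momenta $q,p$, its quadratic term is
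$$E_2(\varphi,\varphi')=\cosh\big(\tau\theta(q,p)\big)\,S(\varphi,\varphi')+\sinh\big(\tau\theta(q,p)\big)\,A(\varphi,\varphi'). \tag{3.1}$$
Here $S$ is the classical quadratic term, and $A$ is an antisymmetric Poincaré invariant operator that records the ordering. We shall need no information about $E_3$. In this section a *solution* is a wave annihilated by $L$.

**Proposition 3.1.** *Assume (G1) and (G3). It is impossible that every linear identity $d$ extends to a formal series $D(\varphi)=d+D_1(\varphi)+\dots$ of linear differential operators with*
$$D(\varphi)E(\varphi)=0\mod\lambda^3 .$$
*Here the Taylor coefficients of $D$ may be arbitrary $\lambda$-dependent multidifferential operators with constant coefficients.*

Suppose that such extensions exist. Comparing quadratic terms gives, modulo $\lambda^3$,
$$dE_2(\varphi,\varphi')+D_1(\varphi)L\varphi'+D_1(\varphi')L\varphi=0. \tag{3.2}$$
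Comparing cubic terms gives, for three solutions,
$$\sum_{\rm cyclic}D_1(\varphi_3)\,E_2(\varphi_1,\varphi_2)=-dE_3(\varphi_1,\varphi_2,\varphi_3). \tag{3.3}$$
Equation (3.2) holds for every linear identity. Therefore $S(\varphi,\varphi')$ and $A(\varphi,\varphi')$ are conserved if $\varphi,\varphi'$ are solutions and $\theta(q,p)\neq0$.

From now on $d$ is the vector of linear identities $d^\nu=\partial_\mu\sigma^{\mu\nu}$, and we expand $D_1=D^0+\tau D^1+\tau^2D^2$. On a wave of total momentum $k$, the operator $d$ is the contraction of $k$ with a *symmetric* tensor. In particular it vanishes for $k=0$.

**Lemma 3.2.** *Let $q_0\neq0$ be null and $p_0=-q_0$. There is a matrix $B$ of rational functions of $(q,p)$, regular at $(q_0,p_0)$, with the following properties.*

*(a) If $\varphi$ is a solution with momentum $q$ near $q_0$, and $T$ is conserved with momentum $p$ near $p_0$, then*
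$$D^1(\varphi)T=\theta(q,p)\,B(\varphi)T,\qquad D^2(\varphi)T=\tfrac12\theta(q,p)^2D^0(\varphi)T .$$

*(b) Let $(q,p)=(q_0,p_0)$ and $\varphi=\Phi_1h$. Suppose that $h$ has polarization $\varepsilon\otimes\varepsilon$ with $\varepsilon\cdot\varepsilon=\varepsilon\cdot q_0=0$. Then, for conserved $T$, the vector $B(\varphi)T$ is a multiple of $q_0$.*

*Proof.* We repeatedly use the following observation. A rational row in $p$ which annihilates $L(p)$ also annihilates conserved waves wherever it is regular. Indeed, clearing denominators turns it into a linear identity.

(a) Let $\mathcal N$ be the $\mathbb C[q,p]$-module of polynomial bilinear forms in $(\varphi,\varphi')$, modulo those which factor through $L(q)\varphi$ or $L(p)\varphi'$. By (3.2) at order $\tau$, the class of $dA$ in $\mathcal N$ is annihilated by $\theta(q,p)$.

The connected group $SO(N,\mathbb C)\times SO(N,\mathbb C)$ acts on $\mathcal N$, so it fixes each of the finitely many associated primes. Suppose $\theta(q,p)$ were a zero divisor on the localization of $\mathcal N$ at $(q_0,p_0)$. It would then vanish on an invariant variety through this point, hence on the product of the orbits of $q_0$ and $p_0$. Both orbits span $\mathbb C^N$, so this contradicts $\theta\ne0$.

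Thus $dA$ vanishes in the localization. This gives $B$, regular at $(q_0,p_0)$, such that
$$B(\varphi)L\varphi'=-dA(\varphi,\varphi') \tag{3.4}$$
for every solution $\varphi$ and every wave $\varphi'$. By (3.1) and (3.2), both $D^1(\varphi)-\theta(q,p)B(\varphi)$ and $D^2(\varphi)-\frac12\theta(q,p)^2D^0(\varphi)$ annihilate $L(p)$. This proves (a).

(b) Let $n$ be a null rotation fixing $q_0$. Since $dA$ is Lorentz covariant, the row $n^{-1}B(n\varphi)\,n$ also solves (3.4). Hence, at $(q_0,p_0)$,
$$n\big(B(\varphi)T\big)=B(n\varphi)\,nT .$$

At total momentum zero the right side of (3.4) vanishes. So $B(n\varphi)$ annihilates $\operatorname{im}L(p_0)$, and by (G3) we may replace $nT$ by $T$.

Next, $n\varphi-\varphi=\Phi_1(q_0\odot\xi)$ for some vector $\xi$. The wave $\Phi_1(q\odot\xi)$ is a solution for *every* $q$. So by (3.4) the row $B(\Phi_1(q\odot\xi))$, restricted to $q=-p$, annihilates $L(p)$ identically in $p$. It therefore annihilates $T$, and we may replace $n\varphi$ by $\varphi$.

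Thus $B(\varphi)T$ is fixed by all null rotations fixing $q_0$, which proves (b). ∎

We now choose three gravitational waves. For $N\geq4$ there are totally null complex two-planes. Their bivectors span $\Lambda^2\mathbb C^N$, because this representation of $O(N,\mathbb C)$ is irreducible. So we can choose $k_1,k_2,l_1,l_2$ with
$$k_i\cdot k_j=l_i\cdot l_j=0,\qquad k_i\cdot l_j=\delta_{ij},\qquad w:=\theta(k_1,k_2)\neq0 .$$
Put $k_3=-k_1-k_2$. Then $\theta(k_2,k_3)=\theta(k_3,k_1)=w$.

Let $h_1,h_2,h_3$ be the waves with momenta $k_1,k_2,k_3$ and polarizations
$$l_2\otimes l_2,\qquad l_1\otimes l_1,\qquad k_1\otimes k_1 .$$
They are transverse and traceless, so the $\varphi_i=\Phi_1h_i$ are solutions. Define the vector $b_3=D^0(\varphi_3)S(\varphi_1,\varphi_2)$, and define $b_1,b_2$ cyclically.

**Lemma 3.3.** *We have $b_i=-\frac14k_i$ for $i=1,2,3$.*

*Proof.* Let $\mathcal G_1h=0$ and let $h'$ be arbitrary. Expanding (G1) gives $L\Phi_1=\Psi_0\mathcal G_1$ and
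$$S(\Phi_1h,\Phi_1h')+L\Phi_2(h,h')=\Psi_0\mathcal G_2(h,h')+\Psi_1(h)\mathcal G_1h'. \tag{3.5}$$
We apply $d$ and use $dL=0$, $d\Psi_0=\mathrm{div}$, (3.2) at order $\tau^0$, and (1.2). The result is
$$\big[D^0(\Phi_1h)\Psi_0-\Gamma(h)+d\Psi_1(h)\big]\,\mathcal G_1h'=0,$$
where $\Gamma(h)T=\Gamma^\nu_{\alpha\beta}(h)T^{\alpha\beta}$ involves the linearized Christoffel symbols. By Lemma 1.5(a), the bracket annihilates all transverse tensors.

Take $h=h_3$ and $T=\mathcal G_2(h_1,h_2)$, which is transverse by (1.2). By (3.5), $S(\varphi_1,\varphi_2)-\Psi_0T$ lies in the image of $L$. The total momentum is zero, so $d$ vanishes, and by (3.2) so does $D^0(\varphi_3)L$. Therefore
$$b_3=\Gamma(h_3)T=-\tfrac12\,(h_3)_{\alpha\beta}T^{\alpha\beta}\;k_3 .$$
In the same way, $b_1$ and $b_2$ are multiples of $k_1$ and $k_2$. Equation (3.3) at order $\tau^0$ gives $b_1+b_2+b_3=0$, so the three factors are equal.

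To compute the factor, use complex linear coordinates with $k_j=dx^j$ and $l_j=dy^j$ for $j=1,2$. Up to flat directions, $\eta+\epsilon_1h_1+\epsilon_2h_2$ is
$$2\,dx^1dy^1+2\,dx^2dy^2+a\,(dy^1)^2+b\,(dy^2)^2,\qquad a=\epsilon_2e^{x^2},\quad b=\epsilon_1e^{x^1}.$$
Its determinant is constant. The nonzero symbols $\Gamma^\rho_{y^1\sigma}$ are
$$\Gamma^{x^1}_{y^1x^2}=\tfrac12a',\qquad\Gamma^{y^2}_{y^1y^1}=-\tfrac12a',\qquad\Gamma^{x^2}_{y^1y^1}=\tfrac12ba'.$$
Hence
$$R_{y^1y^1}=\partial_\rho\Gamma^\rho_{y^1y^1}-\Gamma^\rho_{y^1\sigma}\Gamma^\sigma_{y^1\rho}=\tfrac12ba''.$$
The tensor $T$ is the trace reversal of the $\epsilon_1\epsilon_2$ term of the Ricci tensor. Since $h_3$ is traceless and $k_1$ is dual to $\partial/\partial y^1$, we obtain $(h_3)_{\alpha\beta}T^{\alpha\beta}=\frac12$. ∎

*Proof of Proposition 3.1.* Let $\kappa\in\mathbb C^N$ be arbitrary. Since $k_1^\perp+k_2^\perp=\mathbb C^N$, there are complex Lorentz generators $X_1,X_2$ with $X_1k_1+X_2k_2=\kappa$. Rotate $\varphi_1$ by $e^{sX_1}$ and $\varphi_2$ by $e^{sX_2}$, and leave $\varphi_3$ fixed. The three waves remain solutions. Their total momentum is $k=s\kappa+O(s^2)$.

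Along this curve put $w_{ij}=\theta(k_i,k_j)$ and $u_i=\theta(k_i,k)$, so that $u_i=O(s)$. Then
$$w_{23}=w_{12}+u_2,\qquad w_{31}=w_{12}-u_1 .$$
Put $B_3=B(\varphi_3)A(\varphi_1,\varphi_2)$, with $B$ from Lemma 3.2 at the initial value of $k_3$, and define $B_1,B_2$ cyclically.

For small $s$ all $w_{ij}$ with $i\ne j$ are nonzero, so Lemma 3.2(a) applies to each term of (3.3). The coefficients of $\tau^0$ and $\tau^2$ on its left side are
$$\sum_{\rm cyclic}b_3\qquad\text{and}\qquad\sum_{\rm cyclic}\Big(\tfrac12w_{12}^2\,b_3+w_{12}u_3B_3+\tfrac12u_3^2\,b_3\Big).$$
By (3.3), each is the contraction of $k$ with a symmetric tensor that depends continuously on the waves.

Subtract $\frac12w_{12}^2$ times the first expression from the second, divide by $s$, and let $s\to0$. At $s=0$ we have $b_i=-\frac14k_i$ by Lemma 3.3, and $B_i=\beta_ik_i$ with $\beta_i\in\mathbb C$ by Lemma 3.2(b). We conclude that the linear map
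$$Y(\kappa)=-\frac w4\Big(\theta(k_2,\kappa)\,k_1-\theta(k_1,\kappa)\,k_2\Big)+w\sum_{i=1}^3\beta_i\,\theta(k_i,\kappa)\,k_i$$
is given by a symmetric tensor.

The image of $Y$ lies in the null plane spanned by $k_1,k_2$. Symmetry therefore implies
$$\sum_{j=1}^2l_j\cdot Y(k_j)=\sum_{j=1}^2k_j\cdot Y(l_j)=0 .$$
On the other hand, $\sum_j(l_j\cdot k_i)\,k_j=k_i$ for $i=1,2,3$. Evaluating the left side directly gives
$$\sum_{j=1}^2l_j\cdot Y(k_j)=\frac{w^2}2+w\sum_{i=1}^3\beta_i\,\theta(k_i,k_i)=\frac{w^2}2\neq0 .$$
This is a contradiction. ∎

The last computation measures the variation of the cubic vertex under the boost that rescales the null plane. The effects of ordering and of the exchange of other fields are contained in the $\beta_i$, and they drop out.

## 4. General twists

We now prove Theorem 2.5 by magnifying a neighbourhood of $x_0$. Bring the twist into the form of Lemma 1.4. This does not change the classical limits of solutions.

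**Weights.** The Euler field $x^\mu\partial_\mu$ acts on a component $\phi^A$ as $x^\mu\partial_\mu+w_A$, for some number $w_A$. We grade $\mathcal P$ by giving $\partial_\alpha\phi^A(x_0)$ the weight $|\alpha|+w_A$. For a monomial vector field $\xi=x^\beta\partial_\mu$,
$$\partial_\alpha(\xi\triangleright\phi)^A(x_0)\quad\text{has weight}\quad|\alpha|+w_A+1-|\beta| . \tag{4.1}$$
Thus a vector field raises the weight by at most one, and only its value at $x_0$ attains this bound.

The $M_n$ commute with the Euler field, whatever their order, so they preserve weights. Hence $P_\alpha^{(0)}$ is homogeneous, of weight $w_\alpha$ say, and $\mathcal I$ is a homogeneous ideal.

For $a\le2$, the coefficient of $\lambda^a$ in $J_{(n)}$ has degree at most $2a$ in the vector fields. Up to terms of lower degree, it agrees with the coefficient of $\lambda^a$ in $\exp(\lambda\sum_{i<j}r_{ij})$. So $P^{(a)}_\alpha$ has weight at most $w_\alpha+2a$.

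The component of weight exactly $w_\alpha+2a$ is obtained by freezing the vector fields in $r$ at $x_0$, and discarding $s$ and the explicit $\lambda$-dependence of the $M_n$. It is therefore the corresponding coefficient for the Moyal-Weyl twist with $\theta=\pi(x_0)$.

Introduce a variable $t$ of weight one. Multiply the lower components of $P_\alpha^{(a)}$ by powers of $t$ to obtain $\tilde P^{(a)}_\alpha\in\mathcal P[t]$, homogeneous of weight $w_\alpha+2a$. At $t=1$ we recover the given system, and at $t=0$ we obtain the Moyal-Weyl system. Let $\tilde{\mathcal I}=\mathcal I[t]$ be the ideal generated by the $\tilde P^{(0)}_\alpha$.

**Lifting identities.** Let $c^{(0)}_\alpha$ be a homogeneous identity, and put
$$f_1=\sum c_\alpha^{(0)}\tilde P^{(1)}_\alpha .$$
At $t=1$ we have $\sum c^{(0)}_\alpha P_\alpha=\lambda f_1+O(\lambda^2)$. So $f_1|_{t=1}$ vanishes on the classical limit of every solution modulo $\lambda^3$. If $f_1\notin\tilde{\mathcal I}$, then $f_1|_{t=1}\notin\mathcal I$ by homogeneity, and we have found a hidden constraint.

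Otherwise, write $f_1=-\sum c_\alpha^{(1)}\tilde P_\alpha^{(0)}$ with homogeneous $c^{(1)}_\alpha\in\mathcal P[t]$, and put
$$f_2=\sum\big(c^{(0)}_\alpha\tilde P^{(2)}_\alpha+c^{(1)}_\alpha\tilde P^{(1)}_\alpha\big).$$
At $t=1$ we now have $\sum(c^{(0)}_\alpha+\lambda c^{(1)}_\alpha)P_\alpha=\lambda^2f_2+O(\lambda^3)$. As before, $f_2\notin\tilde{\mathcal I}$ gives a hidden constraint.

Otherwise, write $f_2=-\sum c_\alpha^{(2)}\tilde P^{(0)}_\alpha$. Setting $t=0$, we find that $c^{(0)}+\lambda c^{(1)}+\lambda^2c^{(2)}$ annihilates the Moyal-Weyl system modulo $\lambda^3$.

**Conclusion.** Suppose that there is no hidden constraint. Every identity is a sum of homogeneous ones, so every identity lifts to the Moyal-Weyl system modulo $\lambda^3$. This system has constant coefficients, so the lifted identities hold at every point.

Expand the lifts around $\bar\phi$. By (G2), every linear identity $d$ extends to a series $D(\varphi)$ with $DE=0$ modulo $\lambda^3$ and $D(0)=d+O(\lambda)$. Since $D(0)L=0$, the corrections in $D(0)$ are again linear identities. Subtracting their extensions, we achieve $D(0)=d$. This contradicts Proposition 3.1 and proves Theorem 2.5. ∎

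## 5. Applications

### 5.1 Generic Einstein metrics do not deform

To include a cosmological constant we need one more notion. A vacuum system is of *two-derivative type* if it belongs to a family of vacuum systems with the following properties:

- The $M_n$, $\mathcal K$ and $\mathcal K^-$ are polynomial in $\Lambda$, and the $M_n$ do not depend on $\lambda$.
- Each equation is homogeneous when derivatives have weight one, $\Lambda$ has weight two, and the fields have suitable integer weights. These weights are zero for $e$ and one for connections.

Examples 1.2 and 1.3, with the usual cosmological term, are of this type.

**Theorem 5.1.** *Let $N\geq4$ and $\pi(x_0)\neq0$. Consider a vacuum system which either has $\Lambda=0$ or is of two-derivative type.*

*Then, for some $m$, there is an open dense subset of the $m$-jets at $x_0$ of real solutions of $G+\Lambda g=0$ with the following property. No solution with such a jet is the classical limit of a solution of $P_\lambda=O(\lambda^3)$ near $x_0$, even if complex corrections are allowed.*

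*This holds in every signature, and each of these jets is realized by an analytic Einstein metric.*

*Proof.* For $\Lambda=0$, Proposition 2.3 and Theorem 2.5 give a hidden constraint $C$.

For $\Lambda\ne0$, repeat Section 4 with the weights of the two-derivative type, for which (4.1) still holds, and replace $\Lambda$ by $t^2\Lambda$. Setting $t=0$ gives the Moyal-Weyl system with $\Lambda=0$. The identities (2.1) hold for all $t$, and we apply the lifting procedure to their homogeneous components.

By Proposition 3.1, some $f_a$ lies outside the ideal generated by the $\tilde P^{(0)}_\alpha$. By Lemma 1.6 this ideal is prime and does not contain $t$. So $f_a$ is nonzero at a zero of the ideal with $t\neq0$, and by homogeneity at one with $t=1$. Thus $C=f_a|_{t=1}$ is a hidden constraint.

In both cases, the ideal $\mathcal I$ is generated by the derivatives of $Z$. After eliminating $u$, Lemma 1.6 shows that $C$ is a nonzero regular function on a smooth irreducible variety of Einstein jets, defined over $\mathbb R$. Such a function is nonzero on an open dense subset of the real points. These points are jets of analytic solutions, again by Lemma 1.6. ∎

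In particular, the theorem applies to the equations of [2, 3, 7], to their symmetrization [10], and to braided gravity [9]. The known exact solutions lie in the exceptional set $C=0$.

**Corollary 5.2.** *In the situation of Theorem 5.1, suppose that eliminating the auxiliary fields leaves one symmetric tensor equation*
$$E_\lambda(g)=G+\Lambda g+O(\lambda)=0 .$$
*Then no linear differential operator $D_\lambda=\mathrm{div}_g+O(\lambda)$, depending locally on $g$, satisfies $D_\lambda E_\lambda=0$ modulo $\lambda^3$. If $E_\lambda$ derives from an action, this action has no local gauge symmetry $\delta_\xi g=\mathcal L_\xi g+O(\lambda)$.*

*Proof.* Given $D_\lambda$, the sources in the equations for $g_1$ and $g_2$ would be divergence free with respect to $g_0$. By the exactness used in Lemma 1.6, these equations could then be solved in formal power series, for every Einstein metric $g_0$. This contradicts the existence of a hidden constraint. A gauge symmetry would provide $D_\lambda$ by Noether's second theorem. ∎

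**Remark 5.3.** The theorem also bears on the counting of degrees of freedom asked for in [3]. Take the Moyal-Weyl twist, $\Lambda=0$ and $\lambda$-independent $M_n$. The linearization at Minkowski space is then undeformed and shows the usual graviton polarizations.

However, the lowest Taylor term of $C$ along the variety of Einstein jets is a nonzero polynomial on the linearized solutions. A generic linearized solution is therefore not tangent to any curve of deformable classical solutions. So the linearized theory does not describe the solutions of the full equations, even locally.

### 5.2 Sharpness

The order $\lambda^2$ cannot be lowered. Take $\lambda$-independent $M_n$ and symmetrize them, which does not change $P_0$. They then annihilate the antisymmetric term $\sum_{i<j}r_{ij}\triangleright\phi^{\otimes n}$. By Lemma 1.4, every classical solution extends to a solution modulo $\lambda^2$.

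Regularity at flat space, which is built into Definition 2.2, cannot be dropped either. Let $I^1,\dots,I^N$ be scalar polynomial curvature invariants. Let $Q^a$ be the formal adjoint of the linearization of $I^a$. In Example 1.2, add $N$ scalar fields $\chi_a$, and replace the last equation by any covariant symmetric tensor equation with classical limit
$$G+\sum_aQ^a\chi_a=0. \tag{5.1}$$

**Proposition 5.4.** *Where the $dI^a$ are linearly independent, the solutions of (5.1) are exactly the Ricci-flat metrics with $\chi_a=0$. Near any such point, and for every twist, each Lorentzian solution extends to a solution to all orders in $\lambda$.*

*Proof.* Since $I^a$ is a scalar, $\mathrm{div}(Q^a\chi)=-\frac12\chi\,dI^a$. The divergence of (5.1) therefore gives $\chi_a=0$.

At each order in $\lambda$, the auxiliary equations are solved algebraically. What remains is
$$G'(g_0)h+\sum_aQ^a\chi_a=s,$$
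with a known source $s$. Work in a small globally hyperbolic neighbourhood, and multiply $s$ by a fixed cutoff equal to one near the point.

We can choose compactly supported $\chi_a$ algebraically so that $s-\sum_aQ^a\chi_a$ is divergence free. The linearized Einstein equation with a compactly supported conserved source is then solved by the retarded Green's operator in de Donder gauge [22]. ∎

In four dimensions, independent invariants of this kind are the intrinsic coordinates of Komar [23]. The construction divides by $\det(\partial_\mu I^a)$. It therefore breaks down at every metric with a Killing vector field, in particular at Minkowski space.

## 6. Open problems and outlook

**The position of the twist.** For a metric with $C\neq0$ there are two possibilities. Either no diffeomorphic copy of it deforms, and a classical geometry is lost. Or some copy deforms, and the diffeomorphism modes are no longer gauge but obey field equations of their own, as in [13]. In both cases the solutions are not a deformation of those of general relativity. Which case occurs may depend on the chosen equations, and we have not decided this.

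**Theories outside our hypotheses.** Theorem 2.5 says nothing about dimension three, or about twists whose Poisson bivector vanishes identically, such as the exotic example in [3, Chapter 3]. We have not checked (G1)–(G3) for models with an enlarged $\star$-gauge group, such as [24].

A consistent twist covariant theory with $N\geq4$ and $\pi\ne0$ has to violate one of (G1)–(G3), or else leave the class of systems (1.1), for instance by having infinitely many fields. It would be interesting to know whether a tower of higher spin fields can achieve this.
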